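\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Minimal Graphs near Corners]
{Minimal Graphs in the Hyperbolic Space near Corners:\\
A Proof by Comparison of Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Shen and Wang proved that, near a corner formed by two positively
curved arcs, the minimal graph in the hyperbolic space over a convex planar
domain is approximated by the minimal graph over the intersection of the two
osculating disks. We give a short proof, with a better exponent. It uses
hyperbolic isometries and an elementary inequality for Minkowski sums of
domains, and needs neither solutions in cones nor boundary expansions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

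For a bounded domain $\Omega\subset\mathbb R^n$, consider the Dirichlet problem
\begin{align}\label{eq-main}
\begin{split}
\Delta f-\frac{f_if_j}{1+|\nabla f|^2}f_{ij}+\frac nf&=0\quad\text{in }\Omega,\\
f&=0\quad\text{on }\partial\Omega,\\
f&>0\quad\text{in }\Omega.
\end{split}
\end{align}
The equation says that the graph of $f$ is minimal in the upper half-space
model of $\mathbb H^{n+1}$. Lin \cite{Lin} solved \eqref{eq-main} in mean
convex $C^2$-domains, and Han, Shen and Wang \cite{HSW16} solved it in all
bounded convex domains. If $\partial\Omega$ is $C^{2,\alpha}$ and has positive
mean curvature $H$, then
\begin{equation}\label{eq-smooth}
f=(2d/H)^{1/2}\big(1+O(d^{\alpha/2})\big),
\end{equation}
where $d$ denotes the distance to $\partial\Omega$. Expansions of higher order
were obtained by Han and Jiang \cite{HanJiang}.

Han, Shen and Wang \cite{HSW19} found the counterpart of \eqref{eq-smooth} at
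a corner of a planar domain. The model there is the solution in a \emph{lens},
the intersection of two disks. Their proof constructs solutions in cones,
expands them at the boundary by means of \cite{HanJiang}, studies how the
leading coefficient varies with the angle, and localizes the problem by a
nonlinear barrier. Shen and Wang \cite{ShenWang} later refined the estimate for
small angles, at points whose distance to the boundary is comparable to their
distance to the corner.

Our purpose is to give a short proof of the theorem of \cite{HSW19}, in the
following stronger form. From now on, $n=2$.

\begin{theorem}\label{thrm-main}
Let $\Omega\subset\mathbb R^2$ be a bounded convex domain with
$0\in\partial\Omega$, and let $R>0$ and $\alpha,\mu\in(0,1)$. Suppose that
$\partial\Omega\cap B_R$ is the union of two $C^{2,\alpha}$-curves
$\sigma_1,\sigma_2$ which meet at $0$ at the angle $\mu\pi$, and that
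$\sigma_i$ has curvature $\kappa_i>0$ and inner unit normal $\nu_i$ at $0$. Set
$$L=B_{R_1}(R_1\nu_1)\cap B_{R_2}(R_2\nu_2),\qquad R_i=1/\kappa_i,$$
and let $f$ and $h$ be the solutions of \eqref{eq-main} in $\Omega$ and $L$,
respectively. Then there are $r>0$ and a $C^{2,\alpha}$-diffeomorphism
$T:B_r\to T(B_r)\subset\mathbb R^2$, mapping $\Omega\cap B_r$ onto
$L\cap T(B_r)$ and $\partial\Omega\cap B_r$ onto $\partial L\cap T(B_r)$, such
that
\begin{equation}\label{eq-estimate}
\left|\frac{f(x)}{h(Tx)}-1\right|\le C|x|^{\frac{\alpha}{1+\alpha}}
\le |x|^{\frac\alpha2}\quad\text{for any }x\in\Omega\cap B_r.
\end{equation}
Here, $r$ and $C$ depend only on $R,\alpha,\mu,\kappa_1,\kappa_2$ and the
$C^{2,\alpha}$-norms of $\sigma_1,\sigma_2$ in $B_R$.
\end{theorem}

Theorem 1.1 of \cite{HSW19} bounds the left-hand side of \eqref{eq-estimate} by
$C|x|^\beta$ for some $\beta\in(0,\alpha/2]$, with $\beta=\alpha/2$ when
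$\alpha$ is small. Thus \eqref{eq-estimate} gives that theorem with
$\beta=\alpha/2$ and $C=1$, for every $\alpha$. It also shows that the exponent
$\alpha/2$, which is called optimal in \cite{HSW19}, can be exceeded. This does
not conflict with the sharpness of \eqref{eq-smooth}, where the error is
measured by $d$ rather than by the distance to a corner.

Here is the plan of the proof. Given $x$, we move $L$ rigidly so that $Tx$ goes
to $x$ and the sides nearest to $x$ match. One explicit isometry of
$\mathbb H^3$ replaces $L$ by a lens $\Lambda\subset L$ of size $\rho$, and
lowers the solution at $x$ by a relative amount $O(|x|/\rho)$. After a
contraction about $x$ by a factor $1-O(\rho^\alpha)$, the small lens fits into
$\Omega$. This gives the lower bound for $f(x)$, and we balance the two errors
by taking $\rho^{1+\alpha}=|x|$. The upper bound cannot be obtained in the same
way, since $\Omega$ need not fit into any lens close to $L$. However, after an
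inversion and up to small dilations, the \emph{Minkowski average} of $\Omega$
and $\Lambda$ does fit into $L$, because disks are uniformly convex. The
solution is concave under such averages, so the lower bound for $\Lambda$ turns
into an upper bound for $\Omega$.

Several ingredients come from earlier work. The map $T$, and the idea of
comparing lenses through isometries, are from \cite{HSW19}. Dilations about $x$,
combined with a localization at an intermediate scale, are used in
\cite{ShenWang}. Lemma \ref{lemma-isometry} is the classical argument of sliding
by dilations; compare Hardt and Lin \cite{HardtLin}. Lemma \ref{lemma-sum} is
the concavity maximum principle of Korevaar \cite{Korevaar} and Kennington
\cite{Kennington}, applied to three domains; see Salani \cite{Salani} for general
comparisons of this type. What seems to be new is the use of Minkowski sums,
together with Lemma \ref{lemma-small-lens}, to localize the problem. Apart from
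the classical maximum principles, the only result on \eqref{eq-main} that we use
is the existence of solutions in convex domains.

Section \ref{sec-Comparison} contains three comparison principles, and Section
\ref{sec-Lens} treats the solution in a lens. Theorem \ref{thrm-main} is proved
in Section \ref{sec-Corner}.

\section{Comparison Principles}\label{sec-Comparison}

By \cite[Theorem 3.1]{HSW16}, the problem \eqref{eq-main} has a unique solution
$f_D\in C(\bar D)\cap C^\infty(D)$ in every bounded convex domain
$D\subset\mathbb R^2$. We identify $\mathbb R^2$ with the boundary plane of
$\mathbb H^3=\{(x,t):\,t>0\}$, write $\Sigma_D\subset\mathbb H^3$ for the graph
of $f_D$ over $D$, and set
$$K_D=\{(x,t):\ x\in\bar D,\ 0\le t\le f_D(x)\}.$$
Recall that similarities of $\mathbb R^2$, and inversions centered at points of
$\mathbb R^2$, extend to isometries of $\mathbb H^3$.

\begin{lemma}\label{lemma-isometry}
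Let $D'$ and $D$ be bounded convex domains, and let $M$ be an isometry of
$\mathbb H^3$ whose extension to the boundary maps $D'$ into $D$. Then
$M(K_{D'})\subset K_D$.
\end{lemma}

\begin{proof}
We may assume $0\in D$. The set $K=M(K_{D'})$ is compact, and its intersection
with $\{t=0\}$ lies in $\bar D$. Since $K_D$ contains a half-ball centered at
$0$, there is a least $\lambda\ge1$ with $K\subset\lambda K_D$. Suppose
$\lambda>1$. Then $\bar D\subset\lambda D$, so the minimality of $\lambda$
forces $K$ to meet $\lambda\Sigma_D$. A point of contact is not interior to $K$,
and hence lies on $M(\Sigma_{D'})$. Thus the connected minimal surface
$M(\Sigma_{D'})$ touches the minimal surface $\lambda\Sigma_D$ from one side.
By the strong maximum principle, $M(\Sigma_{D'})\subset\lambda\Sigma_D$. Taking
closures, we get $M(\partial D')\subset\lambda\,\partial D$, which contradicts
$M(\partial D')\subset\bar D\subset\lambda D$.
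\end{proof}

In particular, if $A$ is a similarity with ratio $\lambda$, then
\begin{equation}\label{eq-monotone}
f_{AD}(Ax)=\lambda f_D(x),\qquad\text{and}\qquad
f_{D'}\le f_D\ \text{ in }D'\ \text{ if }D'\subset D.
\end{equation}

\begin{lemma}\label{lemma-sum}
Let $D_1,D_2,D$ be bounded convex domains with $D_1+D_2\subset D$. Then
$$f_{D_1}(x_1)+f_{D_2}(x_2)\le f_D(x_1+x_2)
\quad\text{for any }x_1\in\bar D_1,\ x_2\in\bar D_2.$$
\end{lemma}

\begin{proof}
If $x_1\in\partial D_1$, then $f_{D_1}(x_1)=0$ and $x_1+D_2\subset D$, so the
inequality follows from \eqref{eq-monotone}. The case $x_2\in\partial D_2$ is
the same. It therefore suffices to check the inequality at a maximum point
$(x_1,x_2)\in D_1\times D_2$ of the left-hand side minus the right-hand side.
Set $t_j=f_{D_j}(x_j)$ and $t=f_D(x_1+x_2)$. At such a point, the three
gradients have a common value $\xi$. Second derivatives in the directions
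$(t_1e,t_2e)$, $e\in\mathbb R^2$, give
$$t_1^2\nabla^2f_{D_1}(x_1)+t_2^2\nabla^2f_{D_2}(x_2)
\le(t_1+t_2)^2\nabla^2f_D(x_1+x_2).$$
Take the trace against the positive matrix
$\delta_{ij}-\xi_i\xi_j/(1+|\xi|^2)$ and use \eqref{eq-main}. The result is
$-2t_1-2t_2\le-2(t_1+t_2)^2/t$, that is, $t_1+t_2\le t$.
\end{proof}

We will apply Lemma \ref{lemma-sum} after an inversion, in the following form.

\begin{lemma}\label{lemma-three}
Let $D=\{P_1>0,\,P_2>0\}$ be a lens, where each $P_i$ is a quadratic polynomial
with leading term $-|y|^2$. Let $D_1,D_2$ be bounded convex domains, and let
$p\notin\bar D_1\cup\bar D_2$ satisfy $P_1(p)<0$ and $P_2(p)<0$. Assume that,
for any $y\in D_1$, $v\in D_2$ and $i=1,2$,
\begin{equation}\label{eq-three}
P_i(y)+\frac{|y-p|^2}{|v-p|^2}P_i(v)+\frac{|P_i(p)|}{2|v-p|^2}|y-v|^2>0.
\end{equation}
Then $K_{D_1}\cap K_{D_2}\subset K_D$.
\end{lemma}

\begin{proof}
Let $J$ be the isometry $JY=(Y-p)/|Y-p|^2$. Expanding $P_i$ about $p$, we find
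$$\frac{P_i(y)}{|y-p|^2}=\widehat P_i(Jy),\quad\text{where }
\widehat P_i(u)=-|P_i(p)||u|^2+\nabla P_i(p)\cdot u-1.$$
Hence $\widehat D=J(D)=\{\widehat P_1>0,\,\widehat P_2>0\}$ is again a lens. We
have
$$2\widehat P_i\Big(\frac{Jy+Jv}2\Big)
=\widehat P_i(Jy)+\widehat P_i(Jv)+\frac{|P_i(p)|}2|Jy-Jv|^2$$
and $|Jy-Jv|=|y-v|/(|y-p||v-p|)$. So \eqref{eq-three} says precisely that
$J(D_1)+J(D_2)\subset2\widehat D$. Since $\widehat D$ is convex, the convex
hulls $\widehat D_j$ of the bounded open sets $J(D_j)$ satisfy
$\widehat D_1+\widehat D_2\subset2\widehat D$ as well.

Let $X\in K_{D_1}\cap K_{D_2}$ and write $JX=(u,t)$. By Lemma
\ref{lemma-isometry}, $JX\in K_{\widehat D_1}\cap K_{\widehat D_2}$. By Lemma
\ref{lemma-sum}, $2t\le f_{2\widehat D}(2u)=2f_{\widehat D}(u)$. Thus
$JX\in K_{\widehat D}$, and Lemma \ref{lemma-isometry} applied to $J^{-1}$ gives
$X\in K_D$.
\end{proof}

\section{Solutions in Lenses}\label{sec-Lens}

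Let $L$ and $h$ be as in Theorem \ref{thrm-main}. In this section, the positive
constants $c$ and $C$, and the meaning of ``near $0$'', depend only on
$\mu,\kappa_1,\kappa_2$. We write $L=B^1\cap B^2$, where
$$B^i=\{Q_i>0\},\qquad Q_i(y)=2a_i\cdot y-|y|^2,\qquad a_i=R_i\nu_i.$$
The vectors $a_1,a_2$ are linearly independent, and $a_i\cdot z>0$ for $z\in L$.
Hence
\begin{equation}\label{eq-far-side}
\max\{Q_1(z),Q_2(z)\}\ge c|z|\quad\text{for }z\in L\text{ near }0.
\end{equation}

\begin{lemma}\label{lemma-linear}
For $z\in L$ near $0$, we have $h(z)\le C|z|$.
\end{lemma}

\begin{proof}
The solution in $B^1$ is $\sqrt{Q_1}$, whose graph is a hemisphere. By
\eqref{eq-monotone} and the strong maximum principle, $h<\sqrt{Q_1}$ in $L$. The
geodesic $\gamma$ joining the two corners of $L$ lies on this hemisphere, and so
does not meet $K_L$. The hyperbolic translations along $\gamma$ preserve $L$,
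since they become the dilations of a wedge when one corner is sent to infinity.
By Lemma \ref{lemma-isometry}, they preserve $K_L$. Therefore all points of
$\gamma$ are at the same hyperbolic distance $c>0$ from $K_L\cap\mathbb H^3$.

Set $t=h(z)$, so that $t^2\le Q_1(z)\le C|z|$. Since $\gamma$ is a vertical
half-circle starting at $0$, it contains a point $(y,t)$ with $|y|\le Ct^2$.
The horizontal segment from $(y,t)$ to $(z,t)$ has hyperbolic length $|y-z|/t$.
Hence $ct\le|y-z|\le Ct^2+|z|\le C|z|$.
\end{proof}

The next lemma shows that $h(z)$ is nearly attained in a small part of $L$,
however close $z$ is to a side.

\begin{lemma}\label{lemma-small-lens}
For any $z\in L$ near $0$ and any $\delta\in(0,1)$, there is a lens $L'$ such
that
$$z\in L'\subset L\cap B_{C|z|/\delta}\quad\text{and}\quad
f_{L'}(z)\ge(1-\delta)h(z).$$
\end{lemma}

\begin{proof}
Set $t=h(z)$, $X=(z,t)$ and $X'=(z,(1-\delta)t)$. With $I(Y)=Y/|Y|^2$, define
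an isometry of $\mathbb H^3$ by
$$M(Y)=I\big(\lambda I(Y)+b\big),\qquad
\lambda=\frac{(1-\delta)|X|^2}{|X'|^2},\qquad b=\frac{\delta(z,0)}{|X'|^2}.$$
Then $\lambda I(X)+b=I(X')$, so $M(X)=X'$. Since $I(B^i)$ is the half-plane
$\{2a_i\cdot y>1\}$, we have $M(B^i)=m_i^{-1}B^i$, where
$$m_i=\lambda+2a_i\cdot b
=\frac{|z|^2+(1-\delta)t^2+\delta Q_i(z)}{|z|^2+(1-\delta)^2t^2}
\ge1+\frac{\delta Q_i(z)}{|z|^2+t^2}.$$
Both $m_i$ exceed $1$. By \eqref{eq-far-side} and Lemma \ref{lemma-linear}, one
of them is at least $c\delta/|z|$. So the lens $L'=M(L)$ lies in
$L\cap B_{C|z|/\delta}$. Lemma \ref{lemma-isometry} gives $X'\in K_{L'}$, which
means that $z\in L'$ and $f_{L'}(z)\ge(1-\delta)t$.
\end{proof}

\section{Asymptotics near Corners}\label{sec-Corner}

In this section, all constants, and the meaning of ``small'', depend only on the
quantities listed in Theorem \ref{thrm-main}.

\begin{proof}[Proof of Theorem \ref{thrm-main}]
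{\it Step 1. The map $T$.} Extend $\sigma_i$ past $0$ as a
$C^{2,\alpha}$-curve. Let $d_i$ be the signed distance to it, positive on the
side of $\nu_i$, and set
$$F_i=2R_id_i-d_i^2.$$
For a small $r_0$, the functions $F_i$ are $C^{2,\alpha}$ in $B_{2r_0}$, and
$\Omega\cap B_{2r_0}=\{F_1>0,\,F_2>0\}$. At the origin, $F_i=0$,
$\nabla F_i=2a_i$ and $\nabla^2F_i=-2\,\mathrm{Id}$, so $F_i$ and $Q_i$ agree to
second order there. By the inverse function theorem, the equations
$$Q_i(Tx)=F_i(x),\qquad i=1,2,$$
define a $C^{2,\alpha}$-diffeomorphism $T$ near $0$, with
$Tx=x+O(|x|^{2+\alpha})$. It takes $\Omega$ to $L$ and $\partial\Omega$ to
$\partial L$, as required.

\smallskip
{\it Step 2. Placing the lens.} Fix $x\in\Omega$ with $s=|x|$ small, and set
$$z=Tx,\qquad q_i=F_i(x)=Q_i(z)>0.$$
By symmetry, we may assume $q_2\ge q_1$. Then $q_2\ge cs$ by
\eqref{eq-far-side}. The vectors $\nabla F_i(x)$ and $\nabla Q_i(z)$ differ by
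$O(s^{1+\alpha})$, and both have length $2(R_i^2-q_i)^{1/2}$. Hence there is a
rotation $U=\mathrm{Id}+O(s^{1+\alpha})$ with $U\nabla F_1(x)=\nabla Q_1(z)$.
Set
$$P_i(y)=Q_i(z+Uy),\qquad L_x=\{P_1>0,\,P_2>0\},\qquad\Omega_x=\Omega-x.$$
Then $f_{L_x}(0)=h(z)$ and $f_{\Omega_x}(0)=f(x)$. Since $P_i(0)=q_i$ and the
leading term of $P_i$ is $-|y|^2$, we have, for any $\lambda$,
\begin{equation}\label{eq-dilation}
P_i(\lambda y)=\lambda P_i(y)+(1-\lambda)\big(q_i+\lambda|y|^2\big).
\end{equation}

The function $F_i(x+y)-P_i(y)$ vanishes at $y=0$, and its Hessian is
$O((s+|y|)^\alpha)$. Its gradient at $y=0$ is zero for $i=1$ and is
$O(s^{1+\alpha})$ for $i=2$. Since
$s^{1+\alpha}|y|\le s^\alpha(s^2+|y|^2)$ and $s^2\le Cq_2$, Taylor's formula
yields, for $i=1,2$,
\begin{equation}\label{eq-Taylor}
|F_i(x+y)-P_i(y)|\le C_1s^\alpha q_i+C_1(s+|y|)^\alpha|y|^2
\quad\text{for }|y|\le r_0.
\end{equation}
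Now set
$$\rho=s^{\frac1{1+\alpha}},\qquad\varepsilon=C_0\rho^\alpha=C_0s/\rho,$$
where $C_0\ge9C_1$ is a large constant. We take $s$ so small that
$8\rho\le r_0$ and $\varepsilon\le1/20$. Then \eqref{eq-Taylor} gives
\begin{align}
|F_i(x+y)-P_i(y)|&\le\varepsilon\big(q_i+|y|^2\big)
&&\text{for }|y|\le8\rho,\label{eq-near}\\
P_i(y)&\ge-\varepsilon q_i-C_2|y|^2
&&\text{for }y\in\Omega_x.\label{eq-global}
\end{align}
For \eqref{eq-global}, we used $F_i(x+y)>0$ when $|y|\le r_0$, and
$P_i(y)\ge-2R_i|y|-|y|^2$ when $|y|>r_0$.

Let $L'$ be given by Lemma \ref{lemma-small-lens} with $\delta=\varepsilon$.
Since $|z|/\varepsilon\le2\rho/C_0$, we can fix $C_0$ so large that
$L'\subset B_{\rho/2}$. The lens $\Lambda=U^{-1}(L'-z)$ then satisfies
\begin{equation}\label{eq-Lambda}
0\in\Lambda\subset L_x\cap B_\rho,\qquad f_\Lambda(0)\ge(1-\varepsilon)h(z).
\end{equation}

\smallskip
{\it Step 3. The lower bound.} If $y\in(1-\varepsilon)\Lambda$, then
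$P_i(y)>\varepsilon(q_i+|y|^2)$ by \eqref{eq-dilation}, and so $F_i(x+y)>0$ by
\eqref{eq-near}. Thus $(1-\varepsilon)\Lambda\subset\Omega_x$. By
\eqref{eq-monotone} and \eqref{eq-Lambda},
\begin{equation}\label{eq-lower}
f(x)\ge(1-\varepsilon)^2h(z).
\end{equation}

\smallskip
{\it Step 4. The upper bound.} We apply Lemma \ref{lemma-three} with
$$D=L_x,\qquad D_1=(1-10\varepsilon)\Omega_x,\qquad
D_2=(1+2\varepsilon)\Lambda\subset B_{2\rho},$$
and with $p=-\tau(\nu_1+\nu_2)$. Here, $\tau>0$ is fixed so that
$R_i/\tau\ge2(8C_2+1)$ for $i=1,2$. Note that $\nu_i\cdot p=-|p|^2/(2\tau)<0$.
By convexity, $D_1\subset\Omega_x\subset\{\nu_1\cdot y\ge-s\}$, so
$p\notin\bar D_1\cup\bar D_2$ for small $s$. Let $y\in D_1$ and $v\in D_2$. We
estimate the three terms of \eqref{eq-three} in turn.

Write $y=\lambda y'$, with $\lambda=1-10\varepsilon\ge1/2$ and $y'\in\Omega_x$.
If $|y|\le4\rho$, then $P_i(y')>-\varepsilon(q_i+|y'|^2)$ by \eqref{eq-near},
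and \eqref{eq-dilation} gives $P_i(y)\ge9\varepsilon(q_i+|y|^2)$. If
$|y|>4\rho$, then $|y|\le2|y-v|$, and \eqref{eq-global} and \eqref{eq-dilation}
give $P_i(y)\ge9\varepsilon(q_i+|y|^2)-2C_2|y|^2$. In both cases,
\begin{equation}\label{eq-term1}
P_i(y)\ge9\varepsilon\big(q_i+|y|^2\big)-8C_2|y-v|^2.
\end{equation}

Next, $P_i>0$ in $\Lambda$, so $P_i(v)\ge-2\varepsilon(q_i+|v|^2)$ by
\eqref{eq-dilation}. We use $|y-p|^2\le2|v-p|^2+2|y-v|^2$ and then
$|v|^2\le2|y|^2+2|y-v|^2$ to get, for small $s$,
\begin{align}\label{eq-term2}
\begin{split}
\frac{|y-p|^2}{|v-p|^2}P_i(v)
&\ge-4\varepsilon\big(q_i+|v|^2\big)
-\frac{4\varepsilon(q_i+|v|^2)}{|v-p|^2}|y-v|^2\\
&\ge-8\varepsilon\big(q_i+|y|^2\big)-|y-v|^2.
\end{split}
\end{align}

Finally, as $s\to0$, we have $P_i(p)\to Q_i(p)=-(1+R_i/\tau)|p|^2$ and $v\to0$,
uniformly. By the choice of $\tau$, for small $s$,
\begin{equation}\label{eq-term3}
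P_i(p)<0,\qquad\frac{|P_i(p)|}{2|v-p|^2}\ge8C_2+1.
\end{equation}

By \eqref{eq-term1}--\eqref{eq-term3}, the left-hand side of \eqref{eq-three} is
at least $\varepsilon(q_i+|y|^2)>0$. Hence
$K_{D_1}\cap K_{D_2}\subset K_{L_x}$. Over the origin, this reads
$$\min\big\{(1-10\varepsilon)f(x),\ (1+2\varepsilon)f_\Lambda(0)\big\}\le h(z).$$
The second entry exceeds $h(z)$ by \eqref{eq-Lambda}, since
$(1+2\varepsilon)(1-\varepsilon)>1$. Therefore,
\begin{equation}\label{eq-upper}
(1-10\varepsilon)f(x)\le h(z).
\end{equation}

Together, \eqref{eq-lower} and \eqref{eq-upper} give
$$\left|\frac{f(x)}{h(Tx)}-1\right|\le20\varepsilon
=20C_0|x|^{\frac\alpha{1+\alpha}}$$
for any $x\in\Omega\cap B_r$, with $r$ small. As $\alpha/(1+\alpha)>\alpha/2$,
the second inequality in \eqref{eq-estimate} holds after a further reduction of
$r$.
\end{proof}

\end{document}
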